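\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newenvironment{cproof}{\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\medskip}
\newcommand{\Sthree}{\mathbb{S}^3}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Ecal}{\mathcal{E}}

\title{Embedding 2-complexes in 3-space:\\ one obstruction for each prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Firstly, we prove that a simply connected 2-complex embeds in 3-space if and only if none of its unfoldings has one of the spaces $T_2,T_3,T_5,T_7,\dots$ as a space minor. An unfolding is assembled from copies and mirror images of vertex neighbourhoods, and $T_p$ consists of two annuli winding once and $p$ times around a common circle. No local connectivity is assumed. This sharpens Carmesin's Kuratowski-type theorem.

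Secondly, we show that every prime occurs, and that space minors alone are too weak: no finite list of excluded space minors characterises the embeddable contractible 2-complexes, even if all torus crossing obstructions are added to it.
\end{abstract}

\section*{Introduction}

By Kuratowski's theorem \cite{Kur}, the graphs $K_5$ and $K_{3,3}$ are the only obstructions to planarity. Lov\'asz, Pardon and U.~Wagner asked for counterparts of this theorem in dimension three, see \cite{Car}. Embeddability of arbitrary 2-complexes in $\Sthree$ is NP-hard \cite{MRST}. For simply connected simplicial complexes, however, Carmesin \cite{Car} gave an answer in two steps.

If all link graphs are 3-connected, such a complex embeds if and only if it contains no member of an explicit list, which he reduces to nine complexes by means of \emph{space minors}. In general it embeds if and only if no \emph{stretching} of it has a space minor in $\mathcal Y\cup\mathcal T$. The finite list $\mathcal Y$ consists of the nine complexes and of further `helicopter complexes'. The infinite family $\mathcal T$ consists of the \emph{torus crossing obstructions}, in which two strips wind around a common cycle different numbers of times. A stretching is the result of a sequence of operations of five kinds, which come with side conditions. For instance, an edge may be contracted provided that this does not affect the existence of a planar rotation system.

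Carmesin's methods also apply to embeddings of arbitrary 2-complexes in orientable 3-manifolds. They were developed into polynomial time algorithms by Fulek and T\'oth \cite{FT} and by Bl\"asius, Fink and Rutter \cite{BFR}. In all these works, the witness for non-embeddability is found at the end of a reduction procedure.

\medskip
Here we replace the sequence of stretchings by a single construction without side conditions. The whole list $\mathcal Y$ then becomes superfluous, and so does most of $\mathcal T$.

A neighbourhood of a vertex in a 2-complex $C$ is a cone over its link graph. Take any finite number of copies of these cones and of their mirror images. Two of them may be glued across an edge in the way they are glued in $C$, and a cone may be glued across an edge to its own mirror image. We call the result an \emph{unfolding} of $C$. It maps to $C$ by a map that is locally injective except for folds.

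Let $T_p$ be the mapping torus of the star with $p+1$ edges under a map that fixes one edge and permutes the others cyclically. For example, $T_2$ is a M\"obius strip with an annulus attached along its central circle. Roughly, $C$ \emph{contains a folded $T_p$} if some unfolding has a subcomplex that turns into $T_p$ when a tree is contracted. See Section~\ref{sec:def} for the precise definitions.

\begin{main}\label{main}
The following are equivalent for every 2-complex $C$.
\begin{enumerate}
\item $C$ embeds in an orientable 3-manifold;
\item no unfolding of $C$ has a space minor homeomorphic to $T_p$ for a prime $p$;
\item $C$ contains no folded $T_p$ for any prime $p$.
\end{enumerate}
If $C$ is simply connected, they are equivalent to embeddability in $\Sthree$. If all edges of $C$ have face-degree at most $\Delta$, it suffices to consider the primes $p<\Delta$.
\end{main}

In particular, the list is finite for every bound on the face-degrees. Not even the cones over $K_5$ and $K_{3,3}$ appear in it, as both contain a folded $T_2$. It cannot be shortened further:

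\begin{main}\label{primes}
For every prime $p$ there is a simply connected simplicial complex that contains a folded $T_p$ but no folded $T_q$ for any other prime $q$.
\end{main}

In the locally 3-connected case, Carmesin finds his obstructions inside the complex itself, whereas ours are folded. So one would like to drop the unfoldings, if need be at the price of a long finite list as in \cite{Car}. This is impossible. The \emph{size} of a 2-complex is the sum of the lengths of its faces.

\begin{main}\label{negative}
For every $m\geq1$ there is a contractible 2-dimensional simplicial complex $N$ that does not embed in $\Sthree$ such that
\begin{itemize}
\item every space minor of $N$ of size at most $m$ embeds in $\Sthree$, and
\item no space minor of $N$ is a torus crossing obstruction.
\end{itemize}
\end{main}

Thus for no finite set $\mathcal F$ of non-embeddable complexes does every non-embeddable contractible complex have a space minor in $\mathcal F\cup\mathcal T$.

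\medskip\noindent{\bf Relation to earlier work.}
The case distinction in the proof of Theorem~\ref{main} follows the reduction of \cite{Car}, in the form given to it in \cite{FT,BFR}. What is new is that each step is carried out with copies and mirror images only. This allows us to pull the final obstruction back to the original complex. The complexes of Theorem~\ref{negative} are modelled on cycles that wind around three clusters. These were studied by Cortese, Di Battista, Patrignani and Pizzonia \cite{CDPP}, and Fulek, Kyn\v cl, Malinovi\'c and P\'alv\"olgyi \cite{FKMP} used them to refute a Hanani--Tutte theorem for clustered planarity. Our analysis of their space minors rests on an algebraic version of the even drawings in \cite{FKMP}. For the related problems of approximating and of untangling a map of a graph to a surface, obstruction theorems are due to Fulek and Kyn\v cl \cite{FK} and to Dubois \cite{Dub}.

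\medskip\noindent{\bf Overview.}
Section~\ref{sec:def} introduces unfoldings, and Section~\ref{sec:plane} collects facts about plane graphs. Theorems~\ref{main} and~\ref{primes} are proved in Section~\ref{sec:main}. The proof of Theorem~\ref{negative} in Section~\ref{sec:neg} is independent of them.

\section{Link systems and unfoldings}\label{sec:def}

This section contains the definitions and the easy implications of Theorem~\ref{main}. Graphs are finite and may have loops and parallel edges. Embeddings are piecewise linear.

\subsection{2-complexes}

A \emph{2-complex} is a graph with a finite family of closed walks, its \emph{faces}. A \emph{sheet} at an edge is a traversal of that edge by a face, and the \emph{face-degree} is the number of sheets. The \emph{link graph} $L(v)$ has a vertex for each end of an edge at $v$, and an edge for each passage of a face through $v$. So the half-edges at either end of an edge $e$ correspond to the sheets at $e$.

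A \emph{rotator} at a vertex of a graph is a cyclic orientation of its half-edges. A choice of rotators at all vertices is a \emph{planar rotation system} if it comes from a drawing in the oriented sphere. A \emph{planar rotation system of a 2-complex} consists of planar rotation systems of all link graphs such that the rotators at the two ends of every edge are reverse. We use the following, whose second part relies on Perelman's theorem.

\begin{thm}[\cite{Neu}, {\cite[Chapter 2]{Car}}]\label{topo}
A 2-complex embeds in an orientable 3-manifold if and only if it has a planar rotation system. A simply connected 2-complex embeds in $\Sthree$ if and only if it has a planar rotation system.
\end{thm}

In \cite{Car} this is stated for simplicial complexes; all conditions are invariant under subdivision. Following \cite{Car}, a \emph{space minor} is obtained by a sequence of the operations below. Faces that become empty are discarded.\footnote{In \cite{Car}, two consecutive opposite traversals of an edge that arise from a face contraction are cancelled. We keep them, since in the presence of cutvertices in link graphs a cancellation can destroy planarity.}
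\begin{itemize}
\item[(M1)] Contract an edge that is not a loop.
\item[(M2)] Delete a face, an edge that lies in no face, or an isolated vertex.
\item[(M3)] Contract a face of length two with distinct non-loop edges, merging these edges; or contract a face of length one, removing its loop from all faces.
\item[(M4)] Split a vertex into one vertex for each component of its link graph.
\item[(M5)] Replace an edge by a private copy for each of its sheets.
\end{itemize}
Space minors inherit planar rotation systems \cite[Chapter 1]{Car}; this is also a special case of Lemma~\ref{transfer} below.

\subsection{Link systems}

A \emph{link system} $S$ consists of finitely many graphs, its \emph{links}, and a set of \emph{pipes}. A pipe consists of two distinct vertices of the same degree $d\geq3$, its \emph{ends}, and a bijection between their half-edges. We call $d$ its \emph{degree} and the $d$ matched pairs of half-edges its \emph{sheets}. No vertex is an end of two pipes, and vertices that are not ends are \emph{free}. The \emph{skeleton} of $S$ is the graph whose vertices are the links and whose edges are the pipes.

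A \emph{solution} of $S$ is a choice of planar rotation systems of all links such that the rotators at the two ends of each pipe are reverse. This is essentially the synchronized planarity problem of \cite{BFR}. The link system $S(C)$ of a 2-complex $C$ consists of the link graphs, with a pipe for each edge of face-degree at least three. It has a solution if and only if $C$ has a planar rotation system.

To \emph{open} a pipe means to delete its ends and to add, for each sheet, a new vertex incident with the two half-edges of that sheet. Opening all pipes yields the \emph{boundary graph} $\partial S$. If the ends of a pipe lie in different links, we \emph{contract} it by opening it and regarding the two links as one.

The \emph{realisation} $|S|$ is the following 2-complex. Subdivide every edge of every link twice and take the cone over each link. For each pipe, identify the stars of edges at its two ends according to its bijection. The link graphs of $|S|$ are the subdivided links of $S$, some trees, and one parallel graph for each pipe; here a \emph{parallel graph} consists of internally disjoint paths between two \emph{branch vertices}. Hence a solution of $S$ gives a planar rotation system of $|S|$.

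\begin{eg}\label{Tp}
Let $S$ consist of one parallel graph with $d\geq3$ paths and a pipe joining its branch vertices. Following the paths and then the pipe gives a permutation of the sheets, the \emph{monodromy}. A rotation system of a parallel graph is planar if and only if the rotators at its branch vertices are reverse. So $S$ has a solution if and only if the monodromy preserves some cyclic orientation.

If the monodromy consists of a fixed point and a $p$-cycle, then $|S|$ is $T_p$. For $p\geq2$ no cyclic orientation is preserved, and $T_p$ has no planar rotation system.
\end{eg}

\subsection{Unfoldings}

\begin{dfn}
An \emph{unfolding} of a link system $S$ is a link system $U$ whose links are copies of links of $S$, each marked as \emph{positive} or \emph{negative}, and each of whose pipes is of one of two types:
\begin{itemize}
\item a \emph{straight pipe} is a copy of a pipe of $S$ whose ends lie in links of the same sign;
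\item a \emph{fold} joins two copies of the same vertex that lie in links of opposite sign, and its bijection is the identity.
\end{itemize}
The \emph{unfoldings of a 2-complex} $C$ are the realisations of the unfoldings of $S(C)$.
\end{dfn}

A link may be copied any number of times. Copies of ends may be left free, and folds may be placed at copies of free vertices of degree at least three.

\begin{dfn}
A \emph{ring} is a link system $R$ whose skeleton is connected and has exactly one cycle. A \emph{$p$-crossing} in $R$ consists of a pipe on this cycle and two disjoint cycles of $\partial R$, of which the first passes through the pipe exactly once, and the second exactly $p$ times, always in the same direction. A link system \emph{contains a folded $T_p$} if one of its unfoldings is a ring with a $p$-crossing. A 2-complex $C$ does so if $S(C)$ does.
\end{dfn}

\begin{lem}\label{easy}
Let $S$ be a link system and $p\geq2$. Each of the following implies the next.
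\begin{enumerate}
\item $S$ has a solution.
\item For no unfolding $U$ of $S$ does $|U|$ have a space minor homeomorphic to $T_p$.
\item $S$ contains no folded $T_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Copy a solution of $S$ to the positive links of $U$ and its reverse to the negative links. This is a solution of $U$. So all space minors of $|U|$ have planar rotation systems, and by Example~\ref{Tp} and Theorem~\ref{topo} none is homeomorphic to $T_p$.

Now let $R$ be a ring with a $p$-crossing at the pipe $e$. In $|R|$ delete everything except the faces over the edges of the two cycles. The pipes other than $e$ that these cycles use form a tree in the skeleton. Each of them corresponds to a path of two edges between tops of cones; contract these paths. The result is homeomorphic to a cone over a parallel graph with $p+1$ paths, glued to itself along $e$. The monodromy consists of a fixed point and a $p$-cycle, so this space is $T_p$.
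\end{proof}

A \emph{restriction} of a link system is obtained by discarding some pipes and replacing the links by subgraphs. We require that each remaining pipe keeps at least three sheets and that its bijection matches the remaining half-edges. A link system is \emph{derived} from $S$ if it is obtained by repeatedly subdividing edges, unfolding, restricting and contracting pipes.

\begin{lem}\label{pullback}
If a link system derived from $S$ contains a folded $T_p$, then so does $S$.
\end{lem}

\begin{proof}
Let $S'$ arise from $S$ by one operation, and let $R'$ be an unfolding of $S'$ that is a ring with a $p$-crossing. Vertices created by subdividing or contracting have degree two, so their copies are free in $R'$. This settles subdivisions.

If $S'$ is an unfolding of $S$, then so is $R'$, with the products of the two signs. Indeed, a straight copy of a straight pipe is straight, a straight copy of a fold is a fold, and a fold over $S'$ is a fold over $S$.

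If $S'$ is a restriction, replace each link and each pipe of $R'$ by a copy of the full link or pipe. The skeleton stays the same, and the boundary graph contains $\partial R'$.

If $S'$ arises by contracting a pipe $e$, replace each copy of the merged link by copies of the two original links, of the same sign, joined by a straight copy of $e$. This expands some vertices of the skeleton into edges and does not change the boundary graph. In each case the $p$-crossing survives.
\end{proof}

\begin{lem}\label{nonplanar}
A link system with a non-planar link contains a folded $T_2$.
\end{lem}

\begin{proof}
By Kuratowski's theorem and Lemma~\ref{pullback} we may assume that there is a single link, that it is a subdivision of $K_{3,3}$ or $K_5$, and that there are no pipes.

Consider $K_{3,3}$ with classes $\{a,a_1,a_2\}$ and $\{b,b_1,b_2\}$. Join a positive and a negative copy by folds at $a$ and at $b$. In the first copy take the paths $ab$, $ab_1a_1b$, $ab_2a_2b$, and in the second the paths $ab$, $ab_1a_2b$, $ab_2a_1b$. In the boundary graph they combine to two disjoint cycles that form a 2-crossing.

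For $K_5$, join two copies by a fold and contract it. Up to subdivision, the new link consists of two copies of $K_4$, on $1,2,3,4$ and on $1',2',3',4'$, together with the edges $ii'$. It contains a subdivided $K_{3,3}$ with classes $\{1,2,3'\}$ and $\{3,4,1'\}$, which uses the paths $22'1'$ and $3'4'4$. So Lemma~\ref{pullback} reduces this case to the previous one.
\end{proof}

\section{Three lemmas on plane graphs}\label{sec:plane}

The facts in this section are known, and we include their short proofs. The first goes back to Whitney.

\begin{lem}\label{lunes}
Let $X$ be a set of at most two vertices of a graph $G$ that spans no edge. For each component $B$ of $G-X$ let $\Pi_B$ be a planar rotation system of $G$. Then $G$ has a planar rotation system that agrees with $\Pi_B$ at the vertices of $B$, for every $B$.

Suppose moreover that $X=\{x,z\}$, and that each component adjacent to $x$ sends exactly one edge to $x$ and is adjacent to $z$. Then the rotator at $x$ can be prescribed arbitrarily.
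\end{lem}

\begin{proof}
Draw each graph $G[B\cup X]$ according to $\Pi_B$. Call $B$ \emph{long} if it has two neighbours in $X$. Suppose that there are at least two long components. In the drawing for a long $B$, both vertices of $X$ lie on a common face, namely one that contains another long component. So these drawings can be placed in internally disjoint lunes between the two vertices of $X$, in any cyclic order. If there is at most one long component, start with its drawing, or just with $X$. Each remaining component fits into a small disc touching its neighbour in $X$, if it has one.
\end{proof}

A partition of a cyclically oriented set is \emph{non-crossing} if no two elements of one class separate two elements of another class.

\begin{lem}\label{merge}
Let $x_1,\dots,x_k$ lie in distinct components of a graph with a planar rotation system. Let $\sigma$ be a cyclic orientation of all their half-edges that induces their rotators and for which the partition according to $x_1,\dots,x_k$ is non-crossing. Identifying these vertices, with rotator $\sigma$, gives a planar rotation system.
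\end{lem}

\begin{proof}
Some class of a non-crossing partition is an interval. Identify the other vertices by induction, and draw the remaining component in the angle where this interval belongs.
\end{proof}

The next lemma is the key to cutvertices in \cite{Car,FT,BFR}; see also \cite{FKMP}.

\begin{lem}\label{bipartite}
Let $G$ be a bipartite graph with classes $U$ and $W$ and a planar rotation system. Then $E(G)$ has a cyclic orientation $\tau$ that induces the rotators at the vertices of $U$ and the reverses of the rotators at the vertices of $W$, and for which the partitions of $E(G)$ according to $U$ and according to $W$ are both non-crossing.
\end{lem}

\begin{proof}
We may assume that $G$ is connected, as cyclic orientations for the components can be cut open and concatenated. Draw $G$, and draw in its faces a maximal forest $F$ with vertex set $U$. If $F$ is disconnected, then some $w\in W$ has two consecutive edges that lead to different components of $F$. An arc alongside these two edges then extends $F$. So $F$ is a tree, and a thin neighbourhood of it is a disc whose boundary crosses each edge of $G$ exactly once. Let $\tau$ be the order of these crossings. The edges at the vertices of $U$ form disjoint stars inside the disc, and those at the vertices of $W$ form disjoint stars outside. This gives all the assertions.
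\end{proof}

\section{Finding a folded obstruction}\label{sec:main}

The remaining implication of Theorem~\ref{main} holds for all link systems.

\begin{thm}\label{systems}
Every link system without a solution contains a folded $T_p$ for a prime $p$, where $p=2$ or $p$ is smaller than the largest degree of a pipe.
\end{thm}

We prove this by induction on the following triple, ordered lexicographically: the largest degree $d$ of a pipe (zero if there is none); the number of pipes of degree $d$; the number of pairs of ends that lie in a common link.

Let $S$ have no solution. By Lemma~\ref{pullback} it suffices either to find a suitable folded $T_p$ directly, or to derive a link system $S'$ with a smaller triple such that every solution of $S'$ yields one of $S$. We call such an $S'$ a \emph{reduction}. By Lemma~\ref{nonplanar} we may assume that all links are planar, and so $S$ has a pipe. We also assume that every edge has been subdivided twice. Then there are no loops, and the neighbours of each end are distinct free vertices of degree two.

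\subsection{Pipes of degree three}

Suppose that $d=3$.

\begin{claim}\label{theta}
If two ends $a$ and $b$ in a common link $L$ are not joined by three internally disjoint paths, then $S$ has a reduction.
\end{claim}

\begin{cproof}
Let $X$ be a smallest set of vertices separating $a$ from $b$. By Menger's theorem $|X|\leq2$. Every vertex of $X$ has neighbours in the component of $a$ and in the component of $b$ of $L-X$. If $c\in X$ is an end, it has degree three, so it has only one neighbour in one of these two components. Replacing $c$ by that neighbour gives another smallest separator. So we may assume that $X$ contains no end. It spans no edge, because every edge has an endvertex of degree two.

Let $S'$ be the unfolding with two positive copies of $L$ and one of every other link. It has one copy of each pipe. Ends in the component of $a$ in $L-X$ are placed in the first copy of $L$, and the other ends in $L$ in the second copy. Fewer pairs of ends now share a link. Lemma~\ref{lunes} combines the rotation systems of the two copies, so a solution of $S'$ yields one of $S$.
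\end{cproof}

So assume that any two ends in a common link are joined by three internally disjoint paths. Pick a planar rotation system of each link. Call a pipe \emph{red} if the rotators at its ends are not reverse; as $d=3$, they then agree. Reversing the rotation system of one link toggles redness at all non-loop pipes at that link. If every cycle of the skeleton had an even number of red pipes, such reversals along a spanning forest would give a solution. Hence some cycle $o$, possibly a loop, has an odd number of red pipes.

Positive copies of the links and pipes on $o$ form a ring. In each of its links take three internally disjoint paths between the two ends. Following these paths around $o$ gives a permutation of three sheets. The rotator is reversed by each passage through a link and by each pipe that is not red. So the permutation reverses the cyclic orientation and is a transposition. Thus the paths combine to a 2-crossing.

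\subsection{Pipes of larger degree}

Now suppose that $d\geq4$, and fix a pipe $e$ of degree $d$ with ends $x$ and $y$. Let $L$ be the link containing $x$; it may contain $y$ as well.

Partition the edges at $x$ into \emph{classes} according to the component of $L-x$ to which they lead. A \emph{frame} at $x$ is a subgraph $M$ of $L$ consisting of $x$, the edges at $x$ and, for each class, a minimal tree in $L-x$ containing the neighbours of $x$ in that class. It is \emph{thin} if all vertices of $M-x$ have degree less than $d$ in $M$. A tree with $k$ leaves has maximum degree at most $k$. So if there are at least two classes, every frame is thin. If there is one class, a frame is thin unless it is a parallel graph with $d$ paths. We use the same terms for $y$.

To \emph{pleat} a thin frame $M$ at $x$, regard all links as positive, and add a negative copy $M^-$ and a positive copy $M^+$ of $M$. Move the end of $e$ from $x$ to $x^+$. Join $x$ to $x^-$ by a fold and contract this fold. For every vertex $z\neq x$ of degree at least three in $M$, join $z^-$ to $z^+$ by a fold. The result is derived from $S$, and the new pipes have degree less than $d$.

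Suppose that planar rotation systems of the links are given whose rotators are reverse at the new pipes. Contract the trees of $M^--x^-$ to vertices $x_1,\dots,x_k$, and their copies in $M^+-x^+$ to vertices $u_1,\dots,u_k$. Contraction preserves planarity, and the two copies of each tree carry reverse rotation systems. Hence, up to subdivision:
\begin{itemize}
\item[$(*)$] we obtain a planar rotation system of the graph $L$ with $x$ split into one vertex $x_i$ for each class, and the rotator at $x_i$ is the reverse of the rotator at $u_i$.
\end{itemize}

\noindent{\bf Case 1:} one end of $e$, say $x$, has a single class and a thin frame.

Obtain $S'$ by pleating this frame and then contracting $e$. It has fewer pipes of degree $d$. Given a solution of $S'$, contract the two trees as in $(*)$. Then $x_1$ takes the place of $x$ and $u_1$ takes the place of $y$. Their rotators are reverse, so we have a solution of $S$.

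\medskip\noindent{\bf Case 2:} both $x$ and $y$ have at least two classes.

Choose frames at $x$ and at $y$ and pleat both. Now $e$ joins the two positive copies; contract it to obtain $S'$. Again there are fewer pipes of degree $d$.

Given a solution of $S'$, contract all trees. This gives vertices $x_i,u_i$ for the classes at $x$ and vertices $y_j,w_j$ for the classes at $y$, as in $(*)$. The link created by contracting $e$ becomes a subdivision of a bipartite graph between the $u_i$ and the $w_j$, with one edge for each sheet of $e$. Let $\tau$ be the cyclic orientation of these sheets given by Lemma~\ref{bipartite}. By $(*)$, the reverse of $\tau$ induces the rotators at the $x_i$, and $\tau$ induces the rotators at the $y_j$. The $x_i$ lie in distinct components, so by Lemma~\ref{merge} we can identify them to $x$, with the reverse of $\tau$ as its rotator. After that the $y_j$ lie in distinct components, and we identify them to $y$, with rotator $\tau$. This is a solution of $S$.

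\medskip\noindent{\bf Case 3:} neither of the above. Then one end, say $x$, has a single class and no thin frame.

Let $M$ be a frame at $x$. It consists of $d$ internally disjoint paths $P_1,\dots,P_d$ from $x$ to a vertex $z$.

\begin{claim}\label{legs}
The interiors of $P_1,\dots,P_d$ lie in distinct components of $L-x-z$.
\end{claim}

\begin{cproof}
Otherwise there is a path $Q$ in $L-x-z$, internally disjoint from $M$, between the interiors of two of them, say $P_1$ and $P_2$. Add $Q$ to $M$ and remove the part of $P_2$ between $Q$ and $z$. In the resulting frame $z$ has degree $d-1$, and all other vertices except $x$ have degree at most three. So it is thin, a contradiction.
\end{cproof}

By Claim~\ref{legs} and Lemma~\ref{lunes}:
\begin{itemize}
\item[$(**)$] every planar rotation system of $L$ can be changed at $x$ and $z$ alone into a planar rotation system with any prescribed rotator at $x$.
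\end{itemize}
If $z$ is free, $(**)$ shows that discarding $e$ gives a reduction. So let $z$ be an end. By the maximality of $d$, all edges at $z$ lie in $M$. Thus in every planar rotation system of $L$ the rotators at $x$ and $z$ are reverse, as cyclic orientations of the paths $P_i$.

Suppose first that $z\neq y$, and let $e'$ be the pipe at $z$, with other end $y'$. Add a positive copy $M^+$ of $M$, move the ends of $e$ and $e'$ from $x$ and $z$ to $x^+$ and $z^+$, and contract $e$. The resulting system $S'$ has fewer pipes of degree $d$. Up to subdivision it has the same links as $S$, with $z^+$ in the place of $y$. So in a solution of $S'$ the rotators at $y$ and $y'$ are reverse, as cyclic orientations of the paths $P_i$. By $(**)$ make the rotator at $x$ the reverse of that at $y$. Then the rotator at $z$ is the reverse of that at $y'$, and we have a solution of $S$.

Finally suppose that $z=y$, and let $\pi$ be the monodromy of $M$ and $e$. If all cycles of $\pi$ have the same length, then $\pi$ is a power of a $d$-cycle, so it preserves a cyclic orientation. Prescribing this orientation at $x$ by $(**)$ shows that discarding $e$ gives a reduction.

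Otherwise $\pi$ has cycles of lengths $a<b$. Then $\pi^a$ has a fixed point and is not the identity. So some power $\pi^n$ with $n\geq1$ has a fixed point and a cycle of prime length $p$; note that $p<d$. Arrange $n$ positive copies of $L$ cyclically, and join the vertex $y$ of each copy to the vertex $x$ of the next by a straight copy of $e$. In the boundary graph of this ring, the copies of the paths $P_i$ form disjoint cycles, one for each cycle of $\pi^n$. Two of them form a $p$-crossing. This completes the proof of Theorem~\ref{systems}.\qed

\subsection{Proofs of Theorems~\ref{main} and~\ref{primes}}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{topo}, the first condition says that $S(C)$ has a solution, and for simply connected $C$ so does embeddability in $\Sthree$. Lemma~\ref{easy} gives the implications from 1 to 2 and from 2 to 3. Theorem~\ref{systems} gives the implication from 3 to 1. It also gives $p<\Delta$ when $\Delta\geq3$. If $\Delta\leq2$, all links are planar and there are no pipes, so there is a solution.
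\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}]
Attach two discs to a circle, winding once and $p$ times around it, and let $C$ be a triangulation of this simply connected space. The link graphs at the vertices on the circle are parallel graphs with $p+1$ paths, and all other link graphs are cycles. The former constitute a ring with a $p$-crossing.

Label the sheets at each edge of the circle by $\{*\}\cup\Zbb_p$, using $*$ for the first disc and labelling the others in their order along the second disc. Then each of the parallel graphs matches the labels at its two branch vertices by a map that fixes $*$ and translates $\Zbb_p$.

Now let $R$ be any unfolding of $S(C)$ that is a ring. No link has more than two vertices of degree at least three. So the skeleton is a cycle, and all links of $R$ are parallel graphs. Straight pipes and folds preserve the labels. Hence following the sheets around $R$ fixes $*$ and translates $\Zbb_p$. So every cycle of $\partial R$ passes through each pipe once or $p$ times, and $R$ has no $q$-crossing for a prime $q\neq p$.
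\end{proof}

\section{Space minors do not suffice}\label{sec:neg}

To prove Theorem~\ref{negative} we relax planar rotation systems to solutions of linear equations over $\Fbb_2$, and show that these pass to space minors. Our examples have so many solutions that on any small space minor one of them becomes a planar rotation system.

\subsection{Pseudo-rotators}

For a finite set $H$, let $\Ecal(H)$ be the $\Fbb_2$-vector space of its subsets of even size. A \emph{pseudo-rotator} on $H$ is a bilinear form $\omega$ on $\Ecal(H)$ with $\omega(A,A)=|A|/2$ for all $A$; values are taken modulo two. Expanding $\omega(A+B,A+B)$ gives
\begin{equation}\label{polar}
\omega(A,B)+\omega(B,A)=|A\cap B|.
\end{equation}
The \emph{reverse} of $\omega$ is its transpose. If $|H|\leq2$ there is exactly one pseudo-rotator. If $|H|\geq3$, then by \eqref{polar} no pseudo-rotator is its own reverse.

A tournament on $H$ defines a pseudo-rotator: let $\omega(A,B)$ count the arcs from $A$ to $B$. For a linear order, moving the first element to the end does not change $\omega$, because $A$ and $B$ are even. So every cyclic orientation defines a pseudo-rotator, compatibly with reversal. We call these pseudo-rotators \emph{genuine}.

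Let $G$ be a graph with a pseudo-rotator $\omega_x$ on the half-edges at each vertex $x$. An edge set $Z$ is \emph{even} if for all $x$ the set $Z_x$ of its half-edges at $x$ has even size. For even sets $Z$ and $Z'$ put
\[
q(Z,Z')=|Z\cap Z'|+\sum_{x\in V(G)}\omega_x(Z_x,Z'_x).
\]
We call $G$ \emph{balanced} if $q$ vanishes identically. This is unaffected by subdividing edges and by reversing all pseudo-rotators, and it passes to subgraphs. By \eqref{polar}, a parallel graph is balanced if and only if the pseudo-rotators at its branch vertices are reverse. The following is a form of the weak Hanani--Tutte theorem, compare \cite{CN}.

\begin{lem}\label{HT}
A rotation system of a graph is planar if and only if its genuine pseudo-rotators make the graph balanced.
\end{lem}

\begin{proof}
Consider the closed oriented surface defined by the rotation system. Draw $Z$ and $Z'$ along their edges, side by side on common edges. Near $x$, the parity of the number of crossings is that of the number of pairs consisting of a strand of $Z$ and a later strand of $Z'$, in a linear order inducing the rotator. The pairs on distinct half-edges are counted by $\omega_x(Z_x,Z'_x)$. A common edge contributes one further pair, at exactly one of its two ends. So $q$ is the intersection form modulo two. This form is non-degenerate on the first homology of the surface, and every homology class is represented by an even edge set. So $q$ vanishes if and only if the surface is a union of spheres.
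\end{proof}

Let $H_1$ and $H_2$ be disjoint sets not containing $f$, and let $\omega_j$ be a pseudo-rotator on $H_j\cup\{f\}$. For $A\in\Ecal(H_1\cup H_2)$ let $\alpha$ be the parity of $|A\cap H_1|$, and let $A^j$ be $A\cap H_j$, with $f$ added if $\alpha=1$. Define $\beta$ and $B^j$ likewise for $B$. The \emph{merger} of $\omega_1$ and $\omega_2$ is the pseudo-rotator
\[
\omega(A,B)=\omega_1(A^1,B^1)+\omega_2(A^2,B^2)+\alpha\beta .
\]
Merging commutes with reversal.

\begin{lem}\label{genuine}
The merger of two genuine pseudo-rotators is genuine.
\end{lem}

\begin{proof}
Represent $\omega_1$ by a linear order with $f$ last, and $\omega_2$ by one with $f$ first. Let $t_j$ count the increasing pairs in $(A\cap H_j)\times(B\cap H_j)$. Then $\omega_j(A^j,B^j)=t_j+\alpha\beta$, so $\omega(A,B)=t_1+t_2+\alpha\beta$. This is the count for the order in which $H_1$ is followed by $H_2$.
\end{proof}

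\subsection{Passing to space minors}

A \emph{pseudo-embedding} of a 2-complex is a choice of pseudo-rotators at the vertices of all link graphs such that every link graph is balanced and the pseudo-rotators at the two ends of each edge are reverse.

We also need a twisted version. Let $n\geq1$, and let $g$ assign integers to the directed edges, with opposite values on opposite directions. A \emph{$(g,n)$-system} consists of pseudo-rotators $\omega_{x,i}$, for all vertices $x$ of link graphs and all $i\in\Zbb$, such that:
\begin{itemize}
\item[(S1)] for each $i$, the $\omega_{x,i}$ make all link graphs balanced;
\item[(S2)] if $e$ is directed from its end $x$ to its end $y$, then $\omega_{y,i+g(e)}$ is the reverse of $\omega_{x,i}$;
\item[(S3)] $\omega_{x,i+n}$ is the reverse of $\omega_{x,i}$.
\end{itemize}
A 2-complex is \emph{supple} if it has a $(g,n)$-system for all $g$ and $n$.

\begin{lem}\label{transfer}
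Let $C'$ arise from $C$ by one of {\rm(M1)--(M5)}. Every pseudo-embedding of $C$ induces one of $C'$: take mergers at the ends of a merged edge, and restrict to the remaining sheets everywhere else. If $C$ is supple, then so is $C'$.
\end{lem}

\begin{proof}
We check that the new link graphs are balanced. For (M2), (M4) and (M5) they are subgraphs of the old ones, apart from edges at leaves, which lie in no even set.

Suppose that a non-loop edge with ends $x$ and $y$ is contracted. Up to subdivision and discarded cycles, the new link graph arises from the two old ones by opening at $x$ and $y$, as for a pipe. Even sets $Z,Z'$ in it are even in the old graphs, and they use the same sets $A,B$ of sheets at $x$ as at $y$. By \eqref{polar}, the vertices $x$ and $y$ contribute $|A\cap B|$ to $q(Z,Z')$. So do the vertices of degree two that replace them. Hence $q(Z,Z')=0$ in the new graph.

Suppose that a face $f$ of length one is contracted. It is an edge between the two ends $x,y$ of its loop, and the new link graph arises by deleting $f$ and opening at $x$ and $y$. An even set in the new graph extends to one in the old graph, by adding $f$ if necessary. With $A,B$ the sets of sheets used by two such extensions, $x$, $y$ and the edge $f$ together contribute $|(A\cap B)\setminus\{f\}|$. Again this equals the contribution of the new vertices.

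Suppose that a face $f$ of length two is contracted. Then in two link graphs the non-loop edge $f$ is contracted. Even sets extend uniquely as before, and the merger is by definition the total contribution of the edge $f$ and its two endvertices. Since merging commutes with reversal, the pseudo-rotators at the two ends of the merged edge are reverse.

Finally let $C$ be supple, and let $g'$ and $n$ be given for $C'$. Define $g$ on $C$ to agree with $g'$ on surviving edges, to give both edges of a contracted face of length two the value of the merged edge, and to vanish elsewhere. Apply the above construction to a $(g,n)$-system of $C$, for each $i$ separately. To prove balance we used reversal only at a contracted edge or loop, and there $g$ vanishes. So (S1) holds. Conditions (S2) and (S3) are inherited, and they are trivial at the edges of face-degree one created by (M5).
\end{proof}

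A \emph{para-cycle} is a cycle $o$ of a 2-complex such that at each of its vertices the two ends of edges of $o$ are the branch vertices of a component of the link graph that is a parallel graph with at least three paths. The base cycle of a torus crossing obstruction is a para-cycle; this is all we need to know about $\mathcal T$.

\begin{lem}\label{para}
A supple 2-complex has no para-cycle.
\end{lem}

\begin{proof}
Suppose that $o$ is a para-cycle, with $d\geq3$ sheets at each edge. Direct $o$, let $g$ be $1$ on one of its edges and $0$ on all other edges, and let $n=d!$. Fix an end $x$ of an edge of $o$, and let $\pi$ be the permutation obtained by following the sheets at $x$ once around $o$. In a $(g,n)$-system, the pseudo-rotator is reversed along each edge by (S2), and again across each parallel graph by (S1). So $\omega_{x,i+1}$ is the image of $\omega_{x,i}$ under $\pi$. Hence $\omega_{x,n}=\omega_{x,0}$, which contradicts (S3).
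\end{proof}

\subsection{The examples}

Let $p$ be an odd prime. Take a star with centre $c$, leaves $\ell_j$ and edges $e_j=c\ell_j$, where $j\in\Zbb_3$. Let $(w_t\mid t\in\Zbb_{6p})$ be the closed walk that runs $p$ times through $c\,\ell_0\,c\,\ell_1\,c\,\ell_2$. The simplicial complex $N_p$ is obtained from the star by adding distinct new vertices $a_t$ and the triangles $w_tw_{t+1}a_t$ and $w_{t+1}a_ta_{t+1}$, for all $t$. Collapsing first the triangles of the second kind and then those of the first kind shows that $N_p$ is contractible, and that each of its subcomplexes collapses onto a graph.

For each round $k\in\Zbb_p$ of the walk, the edge $e_j$ has an \emph{outward} sheet $k^+$ and an \emph{inward} sheet $k^-$. All other edges have face-degree at most two. The link graphs at the $a_t$ are paths. Up to subdivision, the others are as follows.
\begin{itemize}
\item $L(\ell_j)$ has one vertex and a \emph{bundle} of $p$ loops, which join $k^-$ to $k^+$.
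\item $L(c)$ has the vertices $e_0,e_1,e_2$ and three \emph{bundles} of $p$ parallel edges. For $j=0,1$ they join $k^-$ at $e_j$ to $k^+$ at $e_{j+1}$. The third bundle joins $k^-$ at $e_2$ to $(k+1)^+$ at $e_0$.
\end{itemize}

\begin{lem}\label{Np}
$N_p$ has no planar rotation system.
\end{lem}

\begin{proof}
Suppose it has one. In $L(c)$, two outward sheets at $e_j$ lie on a cycle that avoids $e_{j+1}$, while all inward sheets at $e_j$ lead to $e_{j+1}$. So no two outward sheets separate two inward sheets. Hence both kinds form intervals in the rotator at $e_j$, which therefore orders each kind linearly.

The loops of $L(\ell_j)$ must be nested, so these two orders of $\Zbb_p$ are reverse. Two edges of a bundle of $L(c)$ and a path through the third vertex form a parallel graph, so the orders at the two ends of each bundle are reverse as well. Going once around the star, we find that the order of the outward sheets at $e_0$ is invariant under $k\mapsto k+1$. This is impossible for a linear order.
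\end{proof}

Call a tournament on $\Zbb_p$ \emph{invariant} if it is preserved by $k\mapsto k+1$. Given one, define a tournament on the sheets at each $e_j$. For every arc $k\to k'$ take the arcs $k^+\to k'^+$ and $k'^-\to k^-$, and add all arcs from outward to inward sheets. Use the resulting pseudo-rotator at the end of $e_j$ at $c$, and its reverse at the end at $\ell_j$.

\begin{lem}\label{solutions}
Every invariant tournament defines in this way a pseudo-embedding of $N_p$. Moreover, $N_p$ is supple.
\end{lem}

\begin{proof}
Consider $L(c)$ or, after reversal, $L(\ell_j)$. Each bundle carries a tournament on its edges, which is used at the outward half-edges and, reversed, at the inward half-edges. For the third bundle of $L(c)$ this holds by invariance. We show that the graph is balanced for every choice of tournaments on the bundles.

If they are all linear orders, the pseudo-rotators come from a plane drawing, with nested loops or with parallel edges side by side. So $q=0$ by Lemma~\ref{HT}. For fixed $Z$ and $Z'$, reversing a single arc in one bundle changes $q(Z,Z')$ by an amount that does not depend on the other arcs. This amount is zero, because the same reversal turns some linear order into another. Hence $q=0$ for all tournaments.

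As $p$ is odd, an invariant tournament exists; let $(\omega_x)$ be its pseudo-embedding. Given $g$ and $n$, choose integers $h(v)$ at the vertices of the star with $h(\ell_j)=h(c)+g(c\ell_j)$. For an end $x$ at such a vertex $v$, let $\omega_{x,i}$ be $\omega_x$ if $\lfloor(i-h(v))/n\rfloor$ is even, and its reverse otherwise. At edges outside the star the pseudo-rotators are unique. So this is a $(g,n)$-system.
\end{proof}

\begin{lem}\label{small}
If $p>4^{3m}$, then every space minor $Y$ of $N_p$ of size at most $m$ has a planar rotation system.
\end{lem}

\begin{proof}
Fix a sequence of operations leading to $Y$. By Lemmas~\ref{solutions} and~\ref{transfer}, each invariant tournament induces pseudo-embeddings of all complexes in this sequence.

\begin{claim}\label{track}
For every set $K$ of at least two sheets at an edge of one of these complexes, there is a set $I(K)\subseteq\Zbb_p$ of size at most $3(|K|-2)$ with the following property. If the tournament is transitive on $I(K)$, then the induced pseudo-rotator restricted to $\Ecal(K)$ is genuine.
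\end{claim}

\begin{cproof}
If $|K|=2$ take the empty set. Otherwise, in $N_p$ take the rounds of the sheets in $K$; there are at most $|K|\leq3(|K|-2)$ of them. Along the sequence only mergers need attention. If $K$ lies in one of the merged sets $H_1,H_2$, keep $I(K)$. Otherwise put $K_j=(K\cap H_j)\cup\{f\}$ and $I(K)=I(K_1)\cup I(K_2)$. The bound holds since $|K_1|+|K_2|=|K|+2$. The restriction to $K$ is the merger of the restrictions to $K_1$ and $K_2$, so Lemma~\ref{genuine} applies.
\end{cproof}

Let $I$ be the union of the sets $I(K)$, where $K$ ranges over the full sets of sheets at the edges of $Y$ of face-degree at least two. Then $|I|\leq3m$. Divide $[0,p)$ into four intervals of equal length. Since $p>4^{|I|}$, there are distinct $u_1,u_2\in\Zbb_p$ such that for each $k\in I$ the residues of $u_1k$ and $u_2k$ lie in the same interval. With $u=u_1-u_2$, each $uk$ with $k\in I$ has a representative $r_k$ with $|r_k|<p/4$.

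Let $k\to k'$ if $u(k'-k)$ is congruent to one of $1,\dots,(p-1)/2$. This is an invariant tournament. On $I$ we have $k\to k'$ if and only if $r_k<r_{k'}$, so it is transitive there. By Claim~\ref{track} all pseudo-rotators it induces on $Y$ are genuine. By Lemma~\ref{HT} they give a planar rotation system.
\end{proof}

\begin{lem}\label{sphere}
A space minor $Y$ of $N_p$ with a planar rotation system embeds in $\Sthree$.
\end{lem}

\begin{proof}
Consider the property that all components of all subcomplexes have free fundamental group and trivial second homology. The complex $N_p$ has it, and adding or removing edges that lie in no face does not affect it. We check that it is preserved by (M1)--(M5), considering subcomplexes that contain all edges.

For (M2) this is clear. After (M1) or (M3), each such subcomplex is homotopy equivalent to the old subcomplex with the same faces, together with the contracted face in the case of (M3). After (M4), adding edges between the copies of the split vertex restores the old homotopy type. After (M5), each face at the replaced edge can be collapsed from one of its private edges, which leaves an old subcomplex with some additional edges.

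By Theorem~\ref{topo}, $Y$ embeds in an orientable 3-manifold. Each component of a regular neighbourhood is a compact orientable 3-manifold with non-empty boundary and free fundamental group. By \cite[Chapter 5]{Hem} and the Poincar\'e conjecture \cite{MT}, such a manifold is a connected sum of handlebodies and copies of $\mathbb S^1\times\mathbb S^2$. The latter do not occur, as the second homology vanishes. Connected sums of handlebodies embed in $\Sthree$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
Take $N=N_p$ for a prime $p>4^{3m}$. It is contractible, and by Lemma~\ref{Np} and Theorem~\ref{topo} it does not embed in $\Sthree$. Its space minors of size at most $m$ embed by Lemmas~\ref{small} and~\ref{sphere}. All its space minors are supple by Lemmas~\ref{solutions} and~\ref{transfer}. So by Lemma~\ref{para} none of them is a torus crossing obstruction.
\end{proof}

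\section{Concluding remarks}

If $C$ is connected and $H_1(C,\Fbb_r)$ is trivial for some prime $r$, then by \cite[Chapter 2]{Car} it embeds in $\Sthree$ if and only if it is simply connected and has a planar rotation system. So such a complex embeds if and only if it is simply connected and contains no folded $T_p$.

Lemma~\ref{easy} and Theorem~\ref{systems} hold for arbitrary link systems. By \cite[Observation 1]{FT}, an instance of atomic embeddability, and in particular of clustered planarity, is positive if and only if the link system formed by its local graphs has a solution. Hence the folded $T_p$ are a complete set of obstructions for these problems as well.

Our proof may copy links that are themselves built from many copies, and so it gives no polynomial bound on the size of the ring.

\begin{oque}
Does every 2-complex without a planar rotation system have a $p$-crossing in a ring of polynomial size?
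\end{oque}

For $N_p$ folds cannot be avoided: its edges of face-degree at least three form a star, so no unfolding without folds is a ring. This example has cutvertices in its link graphs.

\begin{oque}
If all link graphs are 2-connected, does Theorem~\ref{main} remain true for unfoldings without folds, once the cones over $K_5$ and $K_{3,3}$ are added to the list?
\end{oque}

\begin{thebibliography}{99}

\bibitem{BFR} T.~Bl\"asius, S.~D. Fink and I.~Rutter. Synchronized planarity with applications to constrained planarity problems. \emph{ACM Trans. Algorithms} 19 (2023).

\bibitem{CN} G.~Cairns and Y.~Nikolayevsky. Bounds for generalized thrackles. \emph{Discrete Comput. Geom.} 23 (2000), 191--206.

\bibitem{Car} J.~Carmesin. Embedding simply connected 2-complexes in 3-space. arXiv:2309.15504. Earlier versions: arXiv:1709.04642, 1709.04643, 1709.04659.

\bibitem{CDPP} P.~F. Cortese, G.~Di Battista, M.~Patrignani and M.~Pizzonia. Clustering cycles into cycles of clusters. \emph{J. Graph Algorithms Appl.} 9 (2005), 391--413.

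\bibitem{Dub} L.~Dubois. A homotopic Kuratowski theorem. arXiv:2611.28401.

\bibitem{FK} R.~Fulek and J.~Kyn\v cl. Hanani--Tutte for approximating maps of graphs. arXiv:1705.05243.

\bibitem{FKMP} R.~Fulek, J.~Kyn\v cl, I.~Malinovi\'c and D.~P\'alv\"olgyi. Clustered planarity testing revisited. \emph{Electron. J. Combin.} 22 (2015). arXiv:1305.4519.

\bibitem{FT} R.~Fulek and C.~D. T\'oth. Atomic embeddability, clustered planarity, and thickenability. \emph{J. ACM} 69 (2022), Article 13. Numbering as in arXiv:1907.13086.

\bibitem{Hem} J.~Hempel. \emph{3-Manifolds}. Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem{Kur} K.~Kuratowski. Sur le probl\`eme des courbes gauches en topologie. \emph{Fund. Math.} 15 (1930), 271--283.

\bibitem{MRST} A.~de Mesmay, Y.~Rieck, E.~Sedgwick and M.~Tancer. Embeddability in $\mathbb R^3$ is NP-hard. \emph{J. ACM} 67 (2020).

\bibitem{MT} J.~Morgan and G.~Tian. \emph{Ricci Flow and the Poincar\'e Conjecture}. American Mathematical Society, 2007.

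\bibitem{Neu} L.~Neuwirth. An algorithm for the construction of 3-manifolds from 2-complexes. \emph{Proc. Cambridge Philos. Soc.} 64 (1968), 603--613.

\end{thebibliography}
\end{document}
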